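\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}_h}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Taylor coefficients of hyperbolically convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C45, 30C50, 30F45, 30H25}
\keywords{hyperbolic convexity, hyperbolic curvature, Taylor coefficients, Besov space, fixed point function.}

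\begin{abstract}
We settle the conjecture of Mej\'ia and Pommerenke that the Taylor coefficients of a hyperbolically convex function satisfy $n|a_n|=O(\log^{-2}n)$. The conjecture is false: along any lacunary sequence of indices, $n|a_n|$ can eventually dominate a given nonnegative sequence if and only if that sequence is summable. The necessity comes from a uniform bound for the area integral of $|f''|$. On the other hand, we prove that the conjectured estimate holds for every hyperbolically convex function once the numbers $n|a_n|$ are arranged in decreasing order, and that in this form it is sharp. The proofs rest on curvature inequalities for the images of concentric circles.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Denote by $\D$ the open unit disc and by $\T$ its boundary. A conformal map
$$f(z)=\sum_{n\ge0}a_nz^n$$
of $\D$ into $\D$ is \emph{hyperbolically convex} if $f(\D)$ contains the hyperbolic geodesic segment between any two of its points. These maps were first studied systematically by Ma and Minda \cite{MaMin}. A theorem of Brown Flinn \cite{Fl} implies that $f'$ belongs to the Hardy space $H^1$, so $na_n\to0$. Mej\'ia and Pommerenke, who examined domains with cusps as likely extremals, conjectured that
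\begin{equation}
\label{conj}
n|a_n|=O\left(\frac1{\log^2n}\right),\quad n\to\infty
\end{equation}
(see \cite{MP98,MP00} and, for this formulation, \cite{KO}). In \cite{MP02} they obtained the corresponding growth estimate
\begin{equation}
\label{growth}
|f'(z)|=O\left(\frac{1}{(1-|z|)\log^2(1-|z|)}\right),\quad |z|\to1.
\end{equation}
Kayumov and Obnosov \cite{KO} proved \eqref{conj} when $f(\D)$ has bounded boundary rotation, and they also estimated integral means of $f'$. To our knowledge, the general case has remained open.

We show here that \eqref{conj} fails, and we find what replaces it. Our starting point is an idea of Iancu and Nechita \cite[Sections 5 and 6]{IN}. They turned a sharp inequality of Ma and Minda into lower bounds for the hyperbolic and Euclidean curvature of the curves $f(r\T)$, and thereby found the radius of Euclidean convexity. Beyond that radius the Euclidean curvature may be negative. We prove that its negative part can still be integrated over all the curves at once.

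We need two known results. For a hyperbolically convex $f$, put
$$\mu(z)=\frac{(1-|z|^2)|f'(z)|}{1-|f(z)|^2}\in(0,1].$$
The inequality of Ma and Minda \cite[Theorem 5]{MaMin} states that
\begin{equation}
\label{MM}
|\nabla\log\mu|=\left|\frac{f''}{f'}-\frac{2\ov z}{1-|z|^2}+\frac{2\ov ff'}{1-|f|^2}\right|\le\frac{2(1-\mu^2)}{1-|z|^2}\quad\text{in }\D.
\end{equation}
The theorem of Brown Flinn \cite[Theorem 3]{Fl} states that the boundary of a hyperbolically convex domain in $\D$ has Euclidean length at most $\pi^2$. We write $\K$ for the class of hyperbolically convex functions with $f(0)=0$. Every hyperbolically convex function has the form $T\circ f_0$ with $T\in{\rm Aut}(\D)$ and $f_0\in\K$.

Our first result describes exactly how large the coefficients can be along lacunary sequences. Its proof is completed in Section \ref{sec5}, using a curvature formula from Section \ref{sec2}.

\begin{theorem}
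\label{t01}
Let $(n_k)$ be positive integers with $n_{k+1}\ge qn_k$ for some $q>1$, and let $b_k\ge0$. There is a hyperbolically convex function with
$$n_k|a_{n_k}|\ge b_k\quad\text{for all sufficiently large }k$$
if and only if $\sum_kb_k<\infty$.
\end{theorem}

For instance, $n_k=2^{2^k}$ and $b_k=k^{-2}$ give $n|a_n|\ge(\log_2\log_2n)^{-2}$ for infinitely many $n$, which disproves \eqref{conj}. More generally, given positive numbers $\eps_n\to0$, we may choose a lacunary sequence with $\eps_{n_k}\le k^{-3}$ and get $\limsup n|a_n|/\eps_n=\infty$. Thus $a_n=o(1/n)$ admits no improvement.

The necessity in Theorem \ref{t01} follows from the next result, proved in Section \ref{sec3}. Up to the value of the constant, it strengthens the $H^1$ bound for $f'$. Here $A$ is the area measure.

\begin{theorem}
\label{t02}
There is an absolute constant $C$ such that every hyperbolically convex function satisfies
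$$\iint_\D|f''|\dd A\le C\quad\text{and}\quad\sum_{k\ge0}\ \max_{2^k\le n<2^{k+1}}n|a_n|\le C.$$
\end{theorem}

In Section \ref{sec4}, we show that \eqref{conj} nevertheless predicts the correct sizes of the numbers $n|a_n|$, though not their positions. Let $\beta_1\ge\beta_2\ge\dots$ be the decreasing rearrangement of $(n|a_n|)_{n\ge1}$.

\begin{theorem}
\label{t03}
For every hyperbolically convex $f$ there is a constant $C_f$ such that
$$\beta_N\le\frac{C_f}{\log^2N},\quad N\ge2.$$
If $f\in\K$, one can take $C_f=C/|f'(0)|$ with $C$ absolute. The order $\log^{-2}N$ is best possible.
\end{theorem}

No assumption on the boundary rotation is made. Since $|f'(z)|\le\sum_N\beta_N|z|^{N-1}$, Theorem \ref{t03} contains \eqref{growth}, which is not used in the proof.

Section \ref{sec6} gives consequences for the length of boundary sets and for the fixed point functions studied in \cite{MP05,Sol,IN}. Unless stated otherwise, $C$ denotes an absolute constant whose value may change from line to line.

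\section{Curvature of the images of concentric circles}
\label{sec2}

The hyperbolic curvature of $f(r\T)$ at $f(z)$, $|z|=r$, is a positive multiple of $\re p(z)$, where
$$p(z)=1+\frac{zf''(z)}{f'(z)}+\frac{2zf'(z)\ov{f(z)}}{1-|f(z)|^2}$$
(see \cite{MaMin} and \cite[Section 5]{IN}). We use this fact in the following form.

\begin{lemma}
\label{klein}
Let $f:\ov\D\to\D$ be smooth on $\ov\D$ and holomorphic in $\D$, with $f(0)=0$. Suppose that $f(z)/z$ has no zeros and that $F=zf'/f$ has positive real part on $\ov\D$. Write $f(e^{it})=e^{-u+i\theta}$, and regard $u>0$ and $h=\cosh u$ as $2\pi$-periodic functions of $\theta$. Then, on $\T$,
\begin{equation}
\label{polar}
\frac{{\rm d}\theta}{{\rm d}t}=\re F,\qquad\frac{{\rm d}u}{{\rm d}t}=\im F,\qquad \re p=\coth u\,\re F+\re\frac{zF'}{F},
\end{equation}
and
\begin{equation}
\label{hh}
h''+h=\frac{|F|^2\sinh u}{(\re F)^3}\,\re p.
\end{equation}
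Moreover, $f$ is hyperbolically convex if and only if $\re p\ge0$ on $\T$.
\end{lemma}

\begin{proof}
Since $\re F>0$, the function $f$ is univalent and starlike. The identities \eqref{polar} follow from $\frac{{\rm d}}{{\rm d}t}\log f(e^{it})=iF$ and $1+zf''/f'=F+zF'/F$. With $\omega=\arg F$, we have $u'(\theta)=\tan\omega$ and ${\rm d}\omega/{\rm d}t=\re(zF'/F)$. Hence
$$h''+h=\frac1{\cos^2\omega}\left(\cosh u+\frac{\sinh u}{\re F}\,\re\frac{zF'}{F}\right),$$
which is \eqref{hh}. The map $w\mapsto2w/(1+|w|^2)$ to the Klein model takes hyperbolic geodesics to chords. It takes $f(\D)$ to $\{\rho e^{i\theta}:\rho h(\theta)<1\}$, and this set is convex if and only if $h''+h\ge0$.
\end{proof}

\begin{remark}
\label{hered}
Let $f\in\K$ and $0<r<1$. Since $f(\D)$ is starlike, Lemma \ref{klein} applies to $z\mapsto f(rz)$. By \eqref{MM}, $\re p\ge\frac{1-r}{1+r}$ on $r\T$. So $f(r\D)$ is hyperbolically convex, as shown in \cite{MaMin}. Composition with an automorphism removes the normalization $f(0)=0$. By Brown Flinn's theorem, every hyperbolically convex $f$ therefore satisfies
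\begin{equation}
\label{length}
\int_0^{2\pi}r|f'(re^{it})|\dd t\le\pi^2,\quad0<r<1.
\end{equation}
\end{remark}

The Euclidean curvature of $f(r\T)$ is $(1+r\p_r\log|f'|)/(r|f'|)$. Thus the next inequality is a lower curvature bound of the kind used in \cite[Section 6]{IN}.

\begin{lemma}
\label{radial}
If $f$ is hyperbolically convex, then, for $z=re^{it}\in\D$,
$$\p_r|f'|\ge-2|f'|-2(1-\mu^2)\frac{|f'|^2}{1-|f|^2}.$$
\end{lemma}

\begin{proof}
We have $|\ov ff'|/(1-|f|^2)\le\mu/(1-r^2)$. So \eqref{MM} gives
$$\p_r\log|f'|=\re\frac{e^{it}f''}{f'}\ge\frac{2r-2\mu-2(1-\mu^2)}{1-r^2}=-\frac2{1+r}-\frac{2\mu(1-\mu)}{1-r^2}.$$
Multiply by $|f'|$, and use $\mu/(1-r^2)=|f'|/(1-|f|^2)$ and $1-\mu\le1-\mu^2$.
\end{proof}

\section{An area estimate for the second derivative}
\label{sec3}

We first integrate the last term in Lemma \ref{radial}. This requires a second application of \eqref{MM}.

\begin{proposition}
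\label{green}
If $f$ is hyperbolically convex, then
$$\iint_\D(1-\mu^2)\frac{|f'|^2}{1-|f|^2}\dd A\le22.$$
\end{proposition}

\begin{proof}
Put $\lambda=1/(1-|z|^2)$, $W=1-|f|^2$ and $v=\log\mu$, so that $\lambda\mu=|f'|/W$. Direct differentiation and \eqref{MM} give
$$\Delta v=-4\lambda^2(1-\mu^2),\qquad|\nabla v|\le2\lambda(1-\mu^2).$$
Let $\Phi=\mu-\mu^2/4$. Since $\mu-\mu^2\ge0$,
\begin{align*}
\Delta\Phi&=\left(\mu-\tfrac12\mu^2\right)\Delta v+(\mu-\mu^2)|\nabla v|^2\\
&\le4\lambda^2(1-\mu^2)\left(-\tfrac12\mu^2-\mu^3+\mu^4\right)\le-2(1-\mu^2)\frac{|f'|^2}{W^2}.
\end{align*}
We also have
$$0\le\Phi\le\tfrac34,\qquad W|\nabla\Phi|\le2|f'|,\qquad|\nabla W|\le2|f'|,\qquad\Delta W=-4|f'|^2.$$
Green's formula on $r\D$, the bound $A(f(\D))\le\pi$ and \eqref{length} now yield
\begin{align*}
2\iint_{r\D}(1-\mu^2)\frac{|f'|^2}{W}\dd A&\le-\iint_{r\D}W\Delta\Phi\dd A\\
&=4\iint_{r\D}\Phi|f'|^2\dd A+\int_{r\T}(\Phi\,\p_rW-W\p_r\Phi)\,|{\rm d}z|\\
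&\le3\pi+\tfrac72\pi^2<44.
\end{align*}
Let $r\to1$.
\end{proof}

\begin{corollary}
\label{radvar}
If $f$ is hyperbolically convex, then $\iint_\D\big|\p_r|f'|\big|\dd A\le111$.
\end{corollary}

\begin{proof}
By the Cauchy--Schwarz inequality, $\iint_\D|f'|\dd A\le\pi$. So, by Lemma \ref{radial} and Proposition \ref{green}, the negative part of $\p_r|f'|$ has integral at most $2\pi+44$. Integration by parts in $r$ and \eqref{length} give $\iint_{R\D}\p_r|f'|\dd A\le\pi^2$ for every $R<1$. Hence the integral of the modulus is at most $\pi^2+4\pi+88<111$.
\end{proof}

To pass from the radial derivative to the full gradient, we use a weighted form of the Hardy--Littlewood argument for conjugate functions (cf.\ \cite[Chapter 5]{Dur}). This gives Theorem \ref{t02}, which we state again.

\begin{theorem}
\label{besov}
If $f$ is hyperbolically convex, then
$$\iint_\D|f''|\dd A\le C\quad\text{and}\quad\sum_{k\ge0}\ \max_{2^k\le n<2^{k+1}}n|a_n|\le C.$$
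\end{theorem}

\begin{proof}
Put $U=|f'|$ and $X=\re(zf''/f')$. Then $X$ is harmonic, $\p_rU=UX/r$ and $|\nabla U|=|f''|$. By \eqref{MM},
\begin{equation}
\label{bloch}
|\nabla\log U|=\left|\frac{f''}{f'}\right|\le\frac6{1-r}.
\end{equation}
In view of Corollary \ref{radvar}, the first assertion follows once we bound
$$I=\iint_\D\frac{|\p_tU|}{r}\dd A=\int_0^1\!\!\int_0^{2\pi}|\p_tU|\dd t\dd r.$$
Now $\p_tU$ vanishes for $r=0$, and $\p_r\p_tU=(X\p_tU+U\p_tX)/r$. By Fubini's theorem and \eqref{bloch},
\begin{equation}
\label{tang}
I\le\int_0^1\!\!\int_0^{2\pi}(1-r)|\p_r\p_tU|\dd t\dd r\le\int_0^1\!\!\int_0^{2\pi}\big(6U|X|+(1-r)U|\nabla X|\big)\dd t\dd r.
\end{equation}
The first term on the right contributes $6\iint_\D|\p_rU|\dd A\le C$. For $r\le1/2$, the second term is bounded by an absolute constant, by the Schwarz--Pick Lemma, \eqref{bloch} and Cauchy's estimate.

For the remaining part, let $D_z$ be the disc with centre $z$ and radius $(1-|z|)/2$. By \eqref{bloch}, $U(z)\le e^6U(\zeta)$ for $\zeta\in D_z$. The interior gradient estimate for harmonic functions therefore gives
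$$(1-|z|)U(z)|\nabla X(z)|\le\frac{C}{(1-|z|)^2}\iint_{D_z}U|X|\dd A.$$
If $\zeta\in D_z$, then $|z-\zeta|<1-|\zeta|$ and $1-|z|\ge\frac23(1-|\zeta|)$. So Fubini's theorem gives
$$\iint_\D(1-r)U|\nabla X|\dd A\le C\iint_\D U|X|\dd A\le C\iint_\D|\p_rU|\dd A\le C.$$
As ${\rm d}t\dd r\le2\dd A$ for $r\ge1/2$, \eqref{tang} shows that $I\le C$.

Next, let $k\ge1$, $2^k\le n<2^{k+1}$ and $1-2^{-k}\le r\le1-2^{-k-1}$. Then $r^{n-2}\ge1/16$, so
$$\frac1{2\pi}\int_0^{2\pi}|f''(re^{it})|\dd t\ge n(n-1)|a_n|r^{n-2}\ge2^{k-5}n|a_n|.$$
Hence the integral of $|f''|$ over the corresponding annulus is at least $\frac\pi{64}n|a_n|$. Take the maximum over $n$, sum over $k$, and use $|a_1|\le1$.
\end{proof}

\begin{remark}
Theorem \ref{besov} says that the hyperbolically convex functions form a bounded subset of the analytic Besov space $B^1$, the minimal M\"obius invariant space (see \cite{AFP}). By Peller's theorem \cite[Chapter 6]{Pel}, their Hankel matrices $(a_{j+k+1})_{j,k\ge0}$ have uniformly bounded trace norms.
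\end{remark}

\section{The decreasing rearrangement of the coefficients}
\label{sec4}

In the next two statements, we fix $f\in\K$ and $r\in[1/2,1)$. We put
$$B=\frac8{|f'(0)|},\qquad F(z)=\frac{rzf'(rz)}{f(rz)}.$$
Let $m$ be the normalized arc length on $\T$. As $F(0)=1$ and $\re F>0$ on $\ov\D$, the measure ${\rm d}\nu=\re F\dd m$ is a probability measure on $\T$.

\begin{lemma}
\label{slope}
For every measurable set $E\subset\T$,
$$\int_E|\im F|\dd m\le2\sqrt{B\,\nu(E)}.$$
\end{lemma}

\begin{proof}
Let $u(\theta)$ and $h(\theta)$ be as in Lemma \ref{klein}, applied to $z\mapsto f(rz)$. By Koebe's one-quarter theorem, $|f|\ge1/B$ on $r\T$, so $h\le e^u\le B$. By \eqref{hh} and Remark \ref{hered}, $h''\ge-h\ge-B$.

Let $J$ be a component of $\{h'\ne0\}$ in $\mathbb R/2\pi\mathbb Z$, of length $|J|$. The function $h'$ vanishes at the endpoints of $J$. We integrate $h''\ge-B$ up to the right endpoint if $h'>0$ on $J$, and from the left endpoint if $h'<0$. In both cases, $|h'|\le B|J|$ on $J$.

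Let $s>0$. At the points of $J$ where $|u'|>s$, we have
$$su\le|u'|\sinh u=|h'|\le B|J|.$$
Since $u$ is positive and strictly monotone on $J$, it follows that
$$\int_{J\cap\{|u'|>s\}}|u'|\dd\theta\le\frac{B|J|}{s}.$$
Summing over $J$, we get $\int_{\{|u'|>s\}}|u'|\dd\theta\le2\pi B/s$. By \eqref{polar}, ${\rm d}\theta=2\pi\dd\nu$ and $|u'|\dd\theta=2\pi|\im F|\dd m$. Therefore
$$\int_E|\im F|\dd m\le s\,\nu(E)+\frac Bs.$$
It remains to minimize over $s$.
\end{proof}

We combine this with a mean value identity of the type that underlies Zygmund's $L\log L$ theorem (see \cite[Chapter 4]{Dur}).

\begin{proposition}
\label{weak}
For $K>0$, let $E_K=\{z\in\T:|F(z)|>e^K\}$. Then
$$\nu(E_K)\le\frac{820B}{K^2}.$$
\end{proposition}

\begin{proof}
Put $G=1+e^{-2K}F$. Since $\re G>1$, the function $F\log G$ is holomorphic on $\ov\D$. The real part of its mean value identity reads
$$\int_\T\log|G|\dd\nu=\int_\T\im F\,\arg G\dd m+\log(1+e^{-2K}).$$
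We have $\log|G|\ge0$ on $\T$ and $\log|G|\ge K$ on $E_{3K}$. Also, $|\arg G|\le\pi/2$ on $\T$, and $|\arg G|\le|\im G|\le e^{-K}$ on $\T\setminus E_K$. Applying Lemma \ref{slope} to $E_K$ and to its complement, and using $B\ge1$, we obtain
\begin{equation}
\label{boot}
K\nu(E_{3K})\le\pi\sqrt{B\,\nu(E_K)}+3\sqrt B\,e^{-K}.
\end{equation}
The number $\Sigma=\sup_{K>0}K^2\nu(E_K)$ is finite, because $F$ is bounded on $\T$. Multiply \eqref{boot} by $9K$ and take the supremum over $K$. Since $27Ke^{-K}\le10$,
$$\Sigma\le9\pi\sqrt{B\Sigma}+10\sqrt B\le\frac\Sigma2+\frac{81\pi^2B}{2}+10B.$$
Thus $\Sigma\le820B$.
\end{proof}

The estimate in Theorem \ref{t03} is a special case of the following one, in which $S$ is taken to be the set of indices of the $N$ largest terms.

\begin{theorem}
\label{rms}
Let $f$ be hyperbolically convex. There is a constant $C_f$ such that, for every set $S$ of $N\ge2$ positive integers,
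$$\bigg(\frac1N\sum_{n\in S}n^2|a_n|^2\bigg)^{1/2}\le\frac{C_f}{\log^2N}.$$
If $f\in\K$, one can take $C_f=C/|f'(0)|$.
\end{theorem}

\begin{proof}
Write $f=T\circ f_0$ with $T\in{\rm Aut}(\D)$ and $f_0\in\K$, taking $T$ to be the identity if $f\in\K$. Let $B$, $F$, $\nu$, $E_K$ be associated with $f_0$ and $r\in[1/2,1)$. Put $g=f_0\cdot(T'\circ f_0)$, so that
\begin{equation}
\label{factor}
rzf'(rz)=g(rz)F(z).
\end{equation}
By \eqref{length}, $g'\in H^1$. Hardy's inequality \cite[Section 3.6]{Dur} shows that the moduli of the Taylor coefficients of $g$ have a finite sum $\Gamma\le\pi\|g'\|_{H^1}$. If $f\in\K$, then $g=f$ and $\Gamma\le\pi^2/2$.

On $\T$, split $\re F=R_1+R_2$, where $R_1=\re F$ on $E_K$ and $R_1=0$ elsewhere. Then
$$\int_\T R_1\dd m=\nu(E_K),\qquad\int_\T R_2^2\dd m\le e^K\int_\T\re F\dd m=e^K.$$
For $n\ge1$, the $n$th Taylor coefficient of $F$ is twice the $n$th Fourier coefficient of $\re F$, and the constant terms agree. So the coefficient sequence of $F$ is the sum of a sequence with $\ell^\infty$ norm at most $2\nu(E_K)$ and a sequence with $\ell^2$ norm at most $2e^{K/2}$.

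By \eqref{factor}, $(na_nr^n)$ is the convolution of this sum with a sequence of $\ell^1$ norm at most $\Gamma$. Hence, by Proposition \ref{weak},
$$\bigg(\frac1N\sum_{n\in S}n^2|a_n|^2r^{2n}\bigg)^{1/2}\le2\Gamma\left(\frac{820B}{K^2}+\frac{e^{K/2}}{\sqrt N}\right).$$
Let $r\to1$ and choose $K=\frac12\log N$. The result follows, since $N^{-1/4}\le C/\log^2N$ and $B\ge1$.
\end{proof}

The familiar example of a cusp (cf.\ \cite{MP98,MP02}) completes the proof of Theorem \ref{t03}.

\begin{example}
\label{cusp}
Let $f$ map $\D$ conformally onto an ideal hyperbolic triangle, with $f(1)=w_0$ a vertex. The map $w\mapsto1/(w-w_0)$ takes the cusp at $w_0$ to the end of a strip. By the reflection principle, there is $c\ne0$ such that
$$\frac1{f(z)-w_0}-c\log(1-z)$$
extends holomorphically to a neighbourhood of $1$. Hence $(1-r)\log^2(1-r)\,|f'(r)|\to1/|c|$ as $r\to1$. If $\beta_N=o(\log^{-2}N)$, the inequality $|f'(r)|\le\sum_N\beta_Nr^{N-1}$ would make this limit zero. So $\limsup\beta_N\log^2N>0$.
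\end{example}

Theorem \ref{rms} also shows that the exceptions to \eqref{conj} are sparse.

\begin{corollary}
Let $f$ be hyperbolically convex, $0<\delta<1$ and $M\ge2$. Then
$$n|a_n|\le\frac{C_f}{\delta^2\log^2n}$$
for all but at most $M^\delta$ integers $n\in[2,M]$.
\end{corollary}

\begin{proof}
If there are $N\ge2$ exceptions, Theorem \ref{rms}, applied to the set of exceptions, gives $C_f/(\delta\log M)^2<C_f/\log^2N$. So $N<M^\delta$.
\end{proof}

\section{Hyperbolically convex functions with large coefficients}
\label{sec5}

By \eqref{polar}, a curve at distance about $1/N$ from $\T$ may have Euclidean curvature of order $-N$ and still be hyperbolically convex. This leaves room for oscillations with frequency $N$ and amplitude of order $1/N$. We place such oscillations, with different frequencies, on disjoint arcs. The next result is Theorem \ref{t01}, with additional information about the examples.

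\begin{theorem}
\label{lac}
Let $(n_k)$ be positive integers with $n_{k+1}\ge qn_k$ for some $q>1$, and let $b_k\ge0$. There is a hyperbolically convex $f$ with $n_k|a_{n_k}|\ge b_k$ for all sufficiently large $k$ if and only if $\sum_kb_k<\infty$. In this case, $f$ can be chosen in $\K$, with $\frac14\le|f'|\le\frac94$ in $\D$.
\end{theorem}

\begin{proof}
Each interval $[2^j,2^{j+1})$ contains at most $1+\log2/\log q$ of the $n_k$. So the necessity follows from Theorem \ref{besov}.

Suppose that $\sum_kb_k<\infty$. In this proof, $C$ may depend on $q$, and a dot denotes ${\rm d}/{\rm d}t$ on $\T$. After discarding the first term if necessary, $N_k=n_k-1$ satisfies $N_1\ge1$ and $N_{k+1}\ge qN_k$. In particular, $N_k\ge q^{k-1}$ and $\sum_kk^6/N_k\le C$. Choose numbers $\delta_k$ with
$$\delta_k\ge k^{-2},\qquad\sum_{k\ge1}\delta_k\le2\pi,\qquad b_k/\delta_k\to0,$$
and pairwise disjoint open arcs $I_k\subset\T$ of lengths $\delta_k$. By rescaling a fixed bump function, we get smooth functions $\chi_k$ supported in $I_k$ such that
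$$0\le\chi_k\le1,\qquad\int_0^{2\pi}\chi_k\dd t\ge\frac{\delta_k}2,\qquad|\chi_k^{(j)}|\le C\delta_k^{-j}\quad(j\le4).$$
Four integrations by parts give $|\widehat\chi_k(n)|\le Ck^6(1+|n|)^{-4}$ for $n\in\mathbb Z$.

Let $H_k$ be the holomorphic function in $\D$, smooth on $\ov\D$ and real at $0$, with
$$\re H_k(e^{it})=\chi_k(t)(1+\cos N_kt).$$
Define $\eta_k$ by $H_k(e^{it})=\chi_k(t)e^{iN_kt}+\eta_k(t)$. For $n\ge1$, we have $\widehat\eta_k(n)=2\widehat\chi_k(n)+\widehat\chi_k(n+N_k)$. For $n\le-1$, we have $\widehat\eta_k(n)=-\widehat\chi_k(n-N_k)$. Also, $|\widehat\eta_k(0)|\le3$. Thus $|\widehat\eta_k(n)|\le Ck^6(1+|n|)^{-4}$ for all $n$, and so
\begin{equation}
\label{eta}
|\eta_k|+|\dot\eta_k|+|\ddot\eta_k|\le Ck^6.
\end{equation}
For $\eps\in(0,1)$ and $M\ge1$, put
$$P_M=\frac\eps{N_M}+\eps\sum_{j=1}^M\frac{H_j}{N_j},\qquad f_M(z)=ze^{-P_M(z)}.$$

We first show that $f_M\in\K$ if $\eps$ is small. On $\T$,
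\begin{equation}
\label{Pdot}
\dot P_M=\eps\sum_{j=1}^M\left(i\chi_j+\frac{\dot\chi_j}{N_j}\right)e^{iN_jt}+\eps\sum_{j=1}^M\frac{\dot\eta_j}{N_j}.
\end{equation}
The supports of the $\chi_j$ are disjoint, so \eqref{eta} gives $|P_M|+|\dot P_M|\le C\eps$. Let $u=\re P_M=-\log|f_M|$ on $\T$. Differentiating \eqref{Pdot} and using $k^2\le CN_k$, we find
$$0<u\le\frac{3\eps}{N_k}\quad\text{and}\quad|\ddot P_M|\le C\eps N_k\quad\text{on }I_k,\ k\le M.$$
On the rest of $\T$, we have $0<u\le\eps$ and $|\ddot P_M|\le C\eps$. Hence $u|\ddot P_M|\le C\eps^2$ on $\T$.

The function $F_M=zf_M'/f_M$ satisfies $F_M=1+i\dot P_M$ and $zF_M'=\ddot P_M$ on $\T$. We may therefore fix $\eps$, independently of $M$, so that
\begin{equation}
\label{small}
|F_M-1|\le\tfrac12,\qquad|e^{-P_M}-1|\le\tfrac12,\qquad u|\ddot P_M|\le\tfrac18\quad\text{on }\T.
\end{equation}
The first two inequalities extend to $\ov\D$ by the maximum principle. Lemma \ref{klein} applies to $f_M$, and \eqref{polar} gives
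$$\re p\ge\frac{\coth u}2-2|\ddot P_M|\ge\frac1{2u}-\frac1{4u}>0\quad\text{on }\T.$$
So $f_M\in\K$. Moreover, $f_M'=F_Me^{-P_M}$ has modulus between $\frac14$ and $\frac94$.

As $M\to\infty$, the functions $f_M$ converge uniformly to a univalent map $f:\D\to\D$ with $f(0)=0$ and $\frac14\le|f'|\le\frac94$. Given $w_1,w_2\in f(\D)$, choose $r<1$ with $w_1,w_2\in f(r\D)$. For large $M$, both points belong to $f_M(r\D)$, and by Remark \ref{hered} so does the geodesic segment between them. Letting $M\to\infty$, we see that this segment lies in $f(r\ov\D)$. Thus $f\in\K$.

It remains to estimate the coefficients. Let $M\ge k$ and $Q=e^{-P_M}$. By \eqref{small}, $\re Q\ge\frac12$ and $|Q|+|\dot Q|\le C$ on $\T$. Integration by parts gives
$$2\pi N_k\,a_{n_k}(f_M)=i\int_0^{2\pi}\dot P_M\,Q\,e^{-iN_kt}\dd t.$$
We insert \eqref{Pdot} and consider the terms separately.
\begin{itemize}
\item The term containing $i\chi_k$ contributes $-\eps\int_0^{2\pi}\chi_kQ\dd t$, whose modulus is at least $\eps\delta_k/4$. The term containing $\dot\chi_k$ contributes at most $C/N_k$.
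\item For $j\ne k$, the function $(i\chi_j+\dot\chi_j/N_j)Q$ has total variation at most $C(1+j^2/N_j)\le C$. One integration by parts bounds its contribution by $C/|N_j-N_k|\le C/\max\{N_j,N_k\}$. The sum over $j\ne k$ is at most $Ck/N_k$.
\item By \eqref{eta} and one integration by parts, the terms containing $\dot\eta_j$ contribute at most $C\sum_jj^6/(N_jN_k)\le C/N_k$.
\end{itemize}
Letting $M\to\infty$, we obtain
$$n_k|a_{n_k}(f)|\ge\frac{\eps\delta_k}{8\pi}-\frac{Ck}{N_k}.$$
Since $k/N_k=o(\delta_k)$ and $b_k=o(\delta_k)$, the right-hand side exceeds $b_k$ for all large $k$.
\end{proof}

\begin{remark}
The counterexamples to \eqref{conj} have bounded derivative, so cusps play no part in the failure of the conjecture. By \cite{KO}, their images have infinite boundary rotation.
\end{remark}

\section{Boundary length and fixed point functions}
\label{sec6}

Rohde \cite{Roh} showed that a hyperbolically convex function can map a subset of $\T$ of dimension $0$ onto a set of dimension $1$. The distortion of length, however, obeys a uniform bound.

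\begin{corollary}
Let $f\in\K$ and let $E\subset\T$ be measurable with $m(E)>0$. Then
$$\int_E|f'|\dd m\le\frac{C}{|f'(0)|\log(2/m(E))}.$$
The order is attained by the arcs ending at $1$ in Example \ref{cusp}, when the triangle contains $0=f(0)$.
\end{corollary}

\begin{proof}
With the notation of Section \ref{sec4}, the Schwarz Lemma gives $|f'(rz)|\le|F(z)|$. By Lemma \ref{slope} and Proposition \ref{weak},
$$\int_E|F|\dd m\le e^Km(E)+\nu(E_K)+2\sqrt{B\,\nu(E_K)}\le e^Km(E)+\frac{CB}K.$$
Take $K=\frac12\log(2/m(E))$, let $r\to1$, and apply Fatou's lemma. In Example \ref{cusp}, $|f(e^{it})-f(1)|\log(1/t)\to1/|c|$ as $t\to0^+$, which proves the last assertion.
\end{proof}

Finally, let $\varphi:\D\to\D$ be holomorphic with $\varphi(0)\ne0$. Mej\'ia and Pommerenke \cite{MP05} showed that the equation $\psi(w)=w\varphi(\psi(w))$ defines a conformal map $\psi$ of $\D$ onto $\{z\in\D:|z|<|\varphi(z)|\}$, with $\psi(0)=0$ and $\psi'(0)=\varphi(0)$. By Solynin's theorem \cite{Sol}, this set is hyperbolically convex. Our estimates thus give a statement about arbitrary self-maps of $\D$.

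\begin{corollary}
Let $\varphi:\D\to\D$ be holomorphic with $\varphi(0)\ne0$, and let $d_n$ be the coefficient of $z^{n-1}$ in $\varphi(z)^n$. Then
$$\sum_{k\ge0}\ \max_{2^k\le n<2^{k+1}}|d_n|\le C.$$
Moreover, for $N\ge2$, the $N$th largest of the numbers $|d_n|$ is at most $C/(|\varphi(0)|\log^2N)$.
\end{corollary}

\begin{proof}
By the Lagrange inversion formula, $d_n=na_n(\psi)$. Apply Theorems \ref{besov} and \ref{rms} to $\psi\in\K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} J. Arazy, S. D. Fisher, J. Peetre, \emph{M\"obius invariant function spaces}, J. Reine Angew. Math. \textbf{363} (1985), 110--145.

\bibitem{Fl} B. Brown Flinn, \emph{Hyperbolic convexity and level sets of analytic functions}, Indiana Univ. Math. J. \textbf{32} (1983), 831--841.

\bibitem{Dur} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{IN} M. Iancu, V.-O. Nechita, \emph{Hyperbolic curvature of holomorphic level curves}, arXiv:2511.00227.

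\bibitem{KO} I. R. Kayumov, Yu. V. Obnosov, \emph{Estimates for integral means of hyperbolically convex functions}, Siberian Math. J. \textbf{46} (2005), 1062--1068.

\bibitem{MaMin} W. Ma, D. Minda, \emph{Hyperbolically convex functions}, Ann. Polon. Math. \textbf{60} (1994), 81--100.

\bibitem{MP98} D. Mej\'ia, Ch. Pommerenke, \emph{Sobre aplicaciones conformes hiperb\'olicamente convexas}, Rev. Colombiana Mat. \textbf{32} (1998), 29--43.

\bibitem{MP00} D. Mej\'ia, Ch. Pommerenke, \emph{On hyperbolically convex functions}, J. Geom. Anal. \textbf{10} (2000), 365--378.

\bibitem{MP02} D. Mej\'ia, Ch. Pommerenke, \emph{On the derivative of hyperbolically convex functions}, Ann. Acad. Sci. Fenn. Math. \textbf{27} (2002), 47--56.

\bibitem{MP05} D. Mej\'ia, Ch. Pommerenke, \emph{The analytic fixed point function in the disk}, Comput. Methods Funct. Theory \textbf{5} (2005), 275--299.

\bibitem{Pel} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, New York, 2003.

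\bibitem{Roh} S. Rohde, \emph{Dimension distortion of hyperbolically convex maps}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1169--1173.

\bibitem{Sol} A. Yu. Solynin, \emph{Hyperbolic convexity and the analytic fixed point function}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1181--1186.

\end{thebibliography}

\end{document}
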